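\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\QP}{\mathbb{QP}^1}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\epsilon}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Springborn identities for $q$-rationals without regularity}
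\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jouteur, Paris-Romaskevich and Thomas showed that, for a regular pair of rationals, the homothety centers of the two associated $q$-disks are the $q$-deformed Springborn sum and difference. They also found two exceptional pairs. We give a necessary and sufficient condition for each of the two identities, valid for every pair, and we list explicitly the pairs satisfying both. Regularity is necessary when the denominators have greatest common divisor at most $2$, a bound which is sharp, and it holds for asymptotically all solutions with distinct denominators. The same method proves the arithmetic conjecture on $q$-rationals with prime denominator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent\textbf{Context and motivations.}
The $q$-rationals of Morier-Genoud and Ovsienko \cite{MGO} come from the action of the modular group generated by
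$$T_q(t)=qt+1,\qquad S_q(t)=-\frac1{qt}.$$
The fixed points of $T_q$ are $\infty$ and $\frac1{1-q}$. Their orbits consist of the right $q$-rationals $[x]_q^\sharp$ and of the left $q$-rationals $[x]_q^\flat$, the latter studied by Bapat, Becker and Licata \cite{BBL}. For $0<q<1$, the two versions of $x$ bound a diameter of a disk $[x]$.

Jouteur, Paris-Romaskevich and Thomas \cite{JPT} related the inner and outer homothety centers $i$ and $e$ of two such disks to the operations
$$\frac ab\oplus_S\frac cd=\frac{ab+cd}{b^2+d^2},\qquad \frac ab\ominus_S\frac cd=\frac{ab-cd}{b^2-d^2},$$
which they named after Springborn \cite{Spr}. They observed that many pairs $x=\frac ab$, $y=\frac cd$ satisfy
\begin{align}
i([x],[y])&=[x\oplus_Sy]_q^\sharp,\tag{$\mathrm S_+$}\\
e([x],[y])&=[x\ominus_Sy]_q^\flat,\tag{$\mathrm S_-$}
\end{align}
see \cite[Observation 5.2]{JPT}. We always read these as identities of rational functions of $q$. Their main result \cite[Theorem 6.1]{JPT} is that $(\mathrm S_\pm)$ holds whenever
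$$\gcd(ab\pm cd,\ b^2\pm d^2,\ a^2\pm c^2)=|ad-bc|.$$
Such pairs are called \emph{inner regular} for the sign $+$ and \emph{outer regular} for the sign $-$. The condition is not necessary, as shown by $(\frac13,\frac29)$ for $(\mathrm S_+)$ and by $(\frac27,\frac37)$ for $(\mathrm S_-)$. The problem of understanding these \emph{exceptional pairs} is left open in \cite[Remark 6.3]{JPT}.

Ovsienko \cite{Ovs} has since studied cross-ratios of $q$-rationals, and asked whether they apply to the Springborn operations. Our starting point is one such cross-ratio. We know of no earlier necessary condition for $(\mathrm S_\pm)$, and of no earlier infinite family of exceptional pairs.

\medskip
\noindent\textbf{Summary and results.}
Write $[x]_q^\sharp=A/B$ and $[y]_q^\sharp=C/D$ in lowest terms. The polynomial $d_F^{\sharp\sharp}=AD-BC$ is one of the $q$-Farey determinants of \cite{JPT}. We put
$$\Delta(x,y)=d_F^{\sharp\sharp}(q)\,d_F^{\sharp\sharp}(q^{-1}).$$
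In Section \ref{S:prelim} we show that $\Delta$ measures the hyperbolic distance between two $q$-disks. In Section \ref{S:crit} we remove the regularity hypothesis from the theorem of \cite{JPT}.

\begin{introthm}[Theorem \ref{T:crit}]\label{A}
Let $x\ne y$ be any two rationals, and let $z=x\oplus_Sy$ (resp.\ $z=x\ominus_Sy$). The following are equivalent:
\begin{enumerate}
\item the identity $(\mathrm S_+)$ (resp.\ $(\mathrm S_-)$) holds;
\item the inner (resp.\ outer) homothety center is some left or right $q$-rational;
\item $\Delta(\infty,x)=\Delta(z,y)$ and $\Delta(\infty,y)=\Delta(z,x)$.
\end{enumerate}
\end{introthm}

We also obtain infinite families of exceptional pairs, which contain both examples above. Section \ref{S:arith} draws arithmetic consequences.

\begin{introthm}[Theorem \ref{T:gcd}, Example \ref{E:sharp} and Corollary \ref{C:prime}]\label{B}
If $\gcd(b,d)\le2$, then $(\mathrm S_+)$ (resp.\ $(\mathrm S_-)$) holds if and only if the pair is inner (resp.\ outer) regular. For every $h\ge3$, each identity has infinitely many exceptional pairs with $\gcd(b,d)=h$.

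If $b=d=p$ is prime, then $(\mathrm S_-)$ holds if and only if $c\equiv\pm a$ or $ac\equiv\pm1\pmod p$.
\end{introthm}

The proof of the last statement also settles the \emph{arithmetic conjecture} of Ren and Sakurai, stated in \cite[Conjecture 1.2]{KMRWY}: if $[\frac ap]_q^\sharp$ and $[\frac cp]_q^\sharp$ have the same denominator, then $a\equiv c$ or $ac\equiv-1\pmod p$. The converse is proved in \cite{KMRWY}. We do not need the conjectured irreducibility of these denominators, for which see Miyamoto \cite{Miy}.

In Section \ref{S:both} we determine exactly when the original observation, with both identities, is true.

\begin{introthm}[Theorem \ref{T:both} and Corollary \ref{C:cf}]\label{C}
Let $\frac ab\neq\frac cd$ and $n=|ad-bc|$. Both $(\mathrm S_+)$ and $(\mathrm S_-)$ hold if and only if either $n\le2$, or one of $\frac bd$ and $\frac db$ has the form
\begin{equation}\label{cf}
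nk_1+\cfrac1{nk_2+\cfrac1{\ddots+\cfrac1{nk_r}}}\qquad\text{with } r\geq1 \text{ and } k_1,\dots,k_r\in\Z\setminus\{0\}.
\end{equation}
\end{introthm}

Finally, Section \ref{S:count} proves an asymptotic converse to the theorem of \cite{JPT}.

\begin{introthm}[Theorem \ref{T:density}]\label{D}
Count the pairs $(\frac ab,\frac cd)$ with $b\ne d$ and $b^2+d^2\le N^2$, up to simultaneous integer translation. The number of solutions of $(\mathrm S_+)$ has order $N^2\log N$, and that of $(\mathrm S_-)$ has order $N^2\log^2N$. In both cases, the proportion of exceptional pairs among the solutions tends to $0$.
\end{introthm}

For one identity taken alone, Theorem \ref{A} decides every pair, but we do not obtain an explicit list like that of Theorem \ref{C}. Such a list would include a description of all two-bridge links whose Jones polynomials have the same modulus on the unit circle (Remark \ref{R:jones}). Even for equality of Jones polynomials, the only description we know of is the conjectural one of Lawrence and Rosenstein \cite{LR}.

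\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $\Gamma=\mathrm{PSL}_2(\Z)$, with generators $T(t)=t+1$ and $S(t)=-1/t$. The symbol $\e$ is a sign.
\item Fractions $x=\frac ab$ are reduced, with $b\ge0$ and $\infty=\frac10$. We write $\bv x=(a,b)$ and $d_F(x,y)=|\det(\bv x,\bv y)|$.
\item $T_x\in\Gamma$ is the conjugate $\bv v\mapsto\bv v+\det(\bv x,\bv v)\,\bv x$ of $T$ which fixes $x$.
\item $\bar f(q)=f(q^{-1})$, and $f\equiv_qg$ means $f=\pm q^kg$. Divisibility of polynomials is taken in the factorial ring $\Z[q^{\pm1}]$.
\item $\tau=q-1+q^{-1}$, so that $\tau-1=(q-1)^2/q$, and $\delta(f)=f'(1)/f(1)$.
\end{itemize}

\section{Duality and distances between $q$-rationals}\label{S:prelim}

\subsection{The duality}
Abbreviate $x^\sharp=[x]_q^\sharp$ and $x^\flat=[x]_q^\flat$, and consider the ordered pairs
$$[x]^+=(x^\sharp,x^\flat),\qquad[x]^-=(x^\flat,x^\sharp).$$
We use the following facts from \cite{MGO,BBL,Jou}, recalled in \cite[Section 2]{JPT}. The deformation extends to a homomorphism $g\mapsto g_q$ from $\PGL_2(\Z)$ to $\PGL_2(\Q(q))$, and
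\begin{equation}\label{equiv}
[\infty]^+=\left(\infty,\tfrac1{1-q}\right),\qquad g_q[x]^\e=[gx]^{\e\det g}.
\end{equation}
At $q=1$ both versions of $x$ specialize to $x$. For $g\in\Gamma$ we represent $g_q$ by a word in the matrices $\sm q101$ and $\sm0{-1}q0$. This word lies in $\GL_2(\Z[q^{\pm1}])$.

In the coordinate $X=1+(q-1)t$ we have
$$T_q(X)=qX,\qquad S_q(X)=\frac{X-\tau}{X-1},\qquad[\infty]^+=(\infty,0).$$
The involution $\iota(X)=\tau/\bar X$ of $\mathbb P^1(\Q(q))$ commutes with $T_q$ and $S_q$ and exchanges $0$ with $\infty$. Hence it exchanges $x^\sharp$ with $x^\flat$ for every $x$. This is the transition map of Thomas and Jouteur \cite{Tho,Jou}. By \eqref{equiv}, it commutes with every $g_q$.

Let $x=\frac ab\in\Q$. Choose $g\in\Gamma$ with $g\infty=x$, and let $(A,B)$ be the first column of $g_q$, with the sign for which $B(1)=b$. Put
$$\beta_x=B,\qquad\varphi_x=B+(q-1)A.$$
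Both take the value $b$ at $q=1$. The $X$-coordinates of $x^\sharp$ and $x^\flat$ are
$$\xi_x^\sharp=\varphi_x/\beta_x,\qquad\xi_x^\flat=\tau\bar\beta_x/\bar\varphi_x.$$

\begin{lemma}\label{L:norm}
Let $aa^*\equiv1\pmod b$. Then
\begin{gather}
\varphi_x\bar\varphi_x-\tau\beta_x\bar\beta_x=1-\tau,\label{norm}\\
\delta(\varphi_x)-\delta(\beta_x)=\frac ab,\qquad\delta(\varphi_x)+\delta(\beta_x)\equiv\frac{a^*}b\pmod\Z.\label{deriv}
\end{gather}
\end{lemma}

Equation \eqref{norm} is a form of Squier's unitarity of the Burau representation \cite{Squ,MOV}. The relation $\psi\equiv_q\bar\varphi$ in the proof is a case of \cite[Theorem 4.5]{JPT}. Derivatives of $q$-rationals at $q=1$ were studied by Lasker \cite{Las}.

\begin{proof}
Equation \eqref{norm} holds for the vector $(A,B)=(1,0)$. The two generating matrices send $(\varphi,\beta)$ to $(q\varphi,\beta)$ and to $\frac q{q-1}(\varphi-\tau\beta,\varphi-\beta)$. Both maps preserve $\varphi\bar\varphi-\tau\beta\bar\beta$, which proves \eqref{norm}.

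The first relation in \eqref{deriv} follows from $\varphi_x'(1)=B'(1)+a$. For the second, let $(B,E)$ be the bottom row of $g_q$, so that $E(1)\equiv a^*\pmod b$. The point $x^\flat$ is represented by the unimodular vector $g_q(1,1-q)$, whose second entry is $\psi=B+(1-q)E$. Since $\psi(1)\ne0$, the reduced denominator of $\xi_x^\flat$ is $\psi$. The fraction $\tau\bar\beta_x/\bar\varphi_x$ is also reduced, by \eqref{norm} and $\varphi_x(1)\ne0$. Thus $\psi\equiv_q\bar\varphi_x$, and
$$-\delta(\varphi_x)\equiv\delta(\psi)=\delta(\beta_x)-E(1)/b\pmod\Z.\qedhere$$
\end{proof}

\subsection{A cross-ratio}
For two ordered pairs of points, put
$$\chi(P,P';Q,Q')=\frac{(P-Q)(P'-Q')}{(P-P')(Q-Q')}.$$
This is a M\"obius invariant. It is unchanged if the two pairs are exchanged, or if both are reversed. Reversing only one pair turns $\chi$ into $1-\chi$.

\begin{lemma}\label{L:cross}
For distinct $x,y\in\QP$ we have
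\begin{equation}\label{cross}
\chi([x]^+;[y]^+)=\frac\tau{\tau-1}\,\Delta(x,y).
\end{equation}
The function $\Delta$ is symmetric and $\PGL_2(\Z)$-invariant, and its value at $q=1$ is $d_F(x,y)^2$.
\end{lemma}

\begin{proof}
Both sides are $\Gamma$-invariant, since the matrices $g_q$ have unit determinant. So let $x=\infty$. Then $\Delta(x,y)=\beta_y\bar\beta_y$ and $\chi=\xi_y^\flat/(\xi_y^\flat-\xi_y^\sharp)$. By \eqref{norm},
\begin{equation}\label{gap}
\xi_y^\flat-\xi_y^\sharp=\frac{\tau-1}{\beta_y\bar\varphi_y},
\end{equation}
which gives \eqref{cross}. The invariance under $\PGL_2(\Z)$ then follows from \eqref{equiv}.
\end{proof}

For $0<q<1$, the quantity \eqref{cross} is $\cosh^2$ of half the hyperbolic distance between the geodesics bounding $[x]$ and $[y]$.

\section{A criterion for arbitrary pairs}\label{S:crit}

\subsection{Two involutions}
Fix distinct points $x=\frac ab$ and $y=\frac cd$ of $\QP$. Let $I_\e$ be the unique M\"obius involution over $\Q(q)$ with $I_\e[x]^+=[y]^\e$. Let $M_\e$ be the linear map with $\bv x\mapsto\bv y\mapsto-\e\bv x$. It has determinant $\e$, and
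\begin{equation}\label{matrix}
M_\e=\frac\e{ad-bc}\begin{pmatrix}ab+\e cd&-(a^2+\e c^2)\\b^2+\e d^2&-(ab+\e cd)\end{pmatrix}.
\end{equation}
So $M_\e\infty$ is the Springborn sum or difference. The pair is regular of type $\e$ exactly when $M_\e$ is integral. The use of these involutions is taken from \cite[Theorem 5.11 and Proposition 5.20]{JPT}.

\begin{lemma}\label{L:inv}
The involution $I_\e$ commutes with $\iota$ and specializes to $M_\e$ at $q=1$. If $x,y\in\Q$, then $I_+(\infty)=i([x],[y])$ and $I_-(\infty)=e([x],[y])$.
\end{lemma}

\begin{proof}
The M\"obius maps $\iota I_\e\iota$ and $I_\e$ agree on $x^\sharp,x^\flat,y^\sharp,y^\flat$, so they are equal. For the specialization we may assume $x=\infty$. By \eqref{gap},
$$(t-y^\sharp)(I_+t-y^\sharp)=-\frac{\xi_y^\sharp}{q\beta_y\bar\varphi_y},\qquad(t-y^\flat)(I_-t-y^\flat)=\frac{\xi_y^\flat}{q\beta_y\bar\varphi_y}.$$
At $q=1$ these become $(t-y)(I_\e t-y)=-\e/d^2$, which is the equation of $M_\e$. The last statement is \cite[Proposition 5.20]{JPT}.
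\end{proof}

The Springborn operations are not modular equivariant, because they single out the point $\infty$. We restore the symmetry by letting this point vary.

\begin{definition}
Put $\Sigma_\e(x,y)=\{w\in\QP:\ I_\e[w]^+=[M_\e w]^\e\}$.
\end{definition}

This set contains $x$ and $y$, and $\Sigma_\e(gx,gy)=g\Sigma_\e(x,y)$ for $g\in\Gamma$. Since $I_\e$ commutes with $\iota$, a pair of rationals satisfies $(\mathrm S_\e)$ if and only if $\infty\in\Sigma_\e(x,y)$. Theorem \ref{A} is therefore the case $w=\infty$ of the following statement.

\begin{theorem}\label{T:crit}
Let $w\in\QP\setminus\{x,y\}$ and $z=M_\e w$. The following are equivalent:
\begin{enumerate}
\item $w\in\Sigma_\e(x,y)$;
\item $I_\e(w^\sharp)$ is a left or right $q$-rational;
\item $\Delta(w,x)=\Delta(z,y)$ and $\Delta(w,y)=\Delta(z,x)$.
\end{enumerate}
\end{theorem}

The duality upgrades a coincidence of two points to a coincidence of two geodesics. In the other direction, a geodesic is determined up to a reflection by its distances to two given ones.

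\begin{proof}
Clearly (1) implies (2). Assume (2). Setting $q=1$ shows that $I_\e(w^\sharp)$ is a version of $z$. Applying $\iota$ gives $I_\e[w]^+=[z]^{\e'}$ for some sign $\e'$. Hence
$$\chi([w]^+;[x]^+)=\chi([z]^{\e'};[y]^\e).$$
If $\e'\ne\e$, then \eqref{cross} gives $\tau\Delta(w,x)+\tau\Delta(z,y)=\tau-1$, which fails at $q=1$. So $\e'=\e$. This proves (1) and the first equality in (3). The second follows by exchanging $x$ and $y$.

Now assume (3). Consider the pairs $(P,P')$ of distinct points such that
\begin{equation}\label{system}
\chi(P,P';[x]^+)=\frac{\tau\Delta(w,y)}{\tau-1},\qquad\chi(P,P';[y]^+)=\frac{\tau\Delta(w,x)}{\tau-1}.
\end{equation}
The right-hand sides have a pole at $q=1$, so they differ from $0$ and $1$. Take a coordinate in which $[x]^+=(\infty,0)$. The first equation says that $P\neq0,\infty$ and $P'=\kappa P$, for a fixed $\kappa\ne0,1$. The second is then a quadratic equation in $P$ with leading coefficient $\kappa$. So \eqref{system} has at most two solutions.

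The pairs $I_+[w]^+$ and $I_-[w]^-$ are solutions. They specialize to $M_+w$ and $M_-w$, which are distinct because $w\ne x,y$. By (3), the pair $[z]^+$ is also a solution. It specializes to $z=M_\e w$, so it equals $I_\e[w]^\e$. This is (1).
\end{proof}

If $M_\e$ is integral, then (3) holds for every $w$ by the invariance of $\Delta$. This recovers \cite[Theorem 6.1]{JPT}.

\begin{coro}\label{C:prim}
If $w\in\Sigma_\e(x,y)$, then $M_\e\bv w$ is a primitive integer vector. In particular, $(\mathrm S_\e)$ implies that $\gcd(ab+\e cd,\,b^2+\e d^2)=|ad-bc|$ and that $\gcd(b,d)\,M_\e$ is integral.
\end{coro}

\begin{proof}
Assume $w\ne x,y$ and write $M_\e\bv w=s\bv z$ with $s\in\Q$. Then
$$|s|\,d_F(z,y)=|\det(M_\e\bv w,M_\e\bv x)|=d_F(w,x).$$
Condition (3) at $q=1$ gives $|s|=1$. For $w=\infty$, this says that the first column of $M_\e$ is primitive. Since $M_\e\bv x$ and $M_\e\bv y$ are integral, the second column becomes integral after multiplication by $b$, and also by $d$.
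\end{proof}

\subsection{Families of exceptional pairs}

\begin{proposition}\label{P:fam}
\begin{enumerate}
\item If $w\in\Sigma_\e(x,y)$ and $z=M_\e w\ne w$, then the pairs $(x,y)$ and $(w,z)$ have the same $I_\e$, the same $\pm M_\e$ and the same $\Sigma_\e$.
\item The set $\Sigma_\e(x,y)$ is invariant under the group $G_\e$ generated by all $g\in\PGL_2(\Z)$ with $gx=y$ and $\det g=-\e$. This group contains $T_x$ and $T_y$.
\end{enumerate}
In particular, $(\mathrm S_\e)$ holds whenever $\infty\in G_\e\cdot x$.
\end{proposition}

\begin{proof}
In (1), the involution $I_\e$ sends $[w]^+$ to $[z]^\e$, and this characterizes the involution of $(w,z)$. The rest follows by setting $q=1$.

In (2), we have $I_\e g_q[x]^+=[x]^-$. A M\"obius map exchanging two points is an involution, so $I_\e g_q^{\pm1}=g_q^{\mp1}I_\e$. Thus condition (2) of Theorem \ref{T:crit} passes from $w$ to $g^{\pm1}w$. Finally, $gT_x$ is again a generator, and $T_y^{\pm1}=gT_xg^{-1}$.
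\end{proof}

An involution inverting two M\"obius maps is a classical device. It also underlies the trace identities of Horowitz \cite{Hor}, and the two-bridge knots with equal Jones polynomials in \cite{Kan,LR} have a similar origin.

\begin{example}
Both exceptional pairs of \cite{JPT} are of this kind. For $(\frac13,\frac29)$ we have $\infty=T_{1/3}^{-1}(\frac29)$. For $(\frac27,\frac37)$, the matrix $\sm2{-1}7{-3}\in\SL_2(\Z)$ maps $\infty\mapsto\frac27\mapsto\frac37$.
\end{example}

\section{Arithmetic consequences}\label{S:arith}

Both results of this section come from factoring polynomials and taking logarithmic derivatives at $q=1$.

\subsection{When regularity is necessary}

\begin{theorem}\label{T:gcd}
If $\gcd(b,d)\le2$ and $(\frac ab,\frac cd)$ satisfies $(\mathrm S_\e)$, then the pair is regular of type $\e$.
\end{theorem}

\begin{proof}
By Corollary \ref{C:prim}, some $g\in\GL_2(\Z)$ has the same first column and the same determinant as $M_\e$. Then $g^{-1}M_\e=\sm1\theta01$, and we must show that $\theta\in\Z$. This matrix maps $\bv x$ and $\bv y$ to primitive vectors. So $x+\theta$ has denominator $b$, and $y+\theta$ has denominator $d$.

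The map $g_q^{-1}I_\e$ fixes $[\infty]^+$, so it has the form $X\mapsto\lambda X$. It commutes with $\iota$, so $\lambda\bar\lambda=1$. By unique factorization, $\lambda\equiv_q\bar F/F$ with $F$ and $\bar F$ coprime. The same map sends $[x]^+$ to $[x+\theta]^+$, and $[y]^+$ to $[y+\theta]^+$. Hence
$$\lambda=\frac{\varphi_{x+\theta}\,\beta_x}{\beta_{x+\theta}\,\varphi_x}=\frac{\varphi_{y+\theta}\,\beta_y}{\beta_{y+\theta}\,\varphi_y}.$$
An irreducible factor $f$ of $F$ divides $\beta_{x+\theta}$ or $\varphi_x$, so $f(1)\mid b$. In the same way $f(1)\mid d$. Therefore $f(1)\mid2$. By \eqref{deriv},
$$\theta=\delta(\lambda)\equiv-\sum_f\frac{2f'(1)}{f(1)}\equiv0\pmod\Z,$$
where $f$ runs over the irreducible factors of $F$, with multiplicity.
\end{proof}

\begin{example}\label{E:sharp}
The bound $2$ is sharp. Let $h\ge3$ and $j\ge1$.

The pair $(\frac1h,\frac{jh-1}{jh^2})$ has $\infty=T_x^{-j}y$, so it satisfies $(\mathrm S_+)$. It is not inner regular, since $d_F=h$ and $a^2+c^2\equiv2\pmod h$.

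For $(\mathrm S_-)$, put $u=\frac1h$ and $z=T_u\infty=\frac{h-1}{h^2}$. The matrix $M_-$ of $(\infty,z)$ fixes $u$. It is not integral, since $h^2\nmid(h-1)^2-1$. We have $\Delta(u,\infty)=\Delta(u,z)$, so $u\in\Sigma_-(\infty,z)$ by Theorem \ref{T:crit}. By Proposition \ref{P:fam}, the pair
$$\bigl(u+j,\ M_-(u+j)\bigr)=\left(\frac{jh+1}h,\ \frac{jh(h-1)+1}{jh^3+h}\right)$$
satisfies $(\mathrm S_-)$ and is not outer regular. In both families $\gcd(b,d)=h$.
\end{example}

\subsection{Prime factors of the denominator}

\begin{proposition}\label{P:local}
Let $x=\frac ab$ and $y=\frac cb$ satisfy $\Delta(\infty,x)=\Delta(\infty,y)$. Let $p$ be a prime dividing $b$ exactly once. Then
$$c\equiv\pm a\quad\text{or}\quad ac\equiv\pm1\pmod p.$$
If $\beta_x\equiv_q\beta_y$, then $c\equiv a$ or $ac\equiv-1$. If $\varphi_x\equiv_q\varphi_y$, then $c\equiv a$ or $ac\equiv1$.
\end{proposition}

\begin{proof}
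We view $\delta$ as taking values in $\Q/\Z_{(p)}$, where $\Z_{(p)}$ is the ring of rationals with denominator prime to $p$. It turns products into sums, satisfies $\delta(\bar f)=-\delta(f)$, and vanishes on every $f\in\Z[q^{\pm1}]$ with $p\nmid f(1)$.

Suppose that $f\bar f=g\bar g$ and $f(1)=g(1)=b$. Exactly one irreducible factor $\pi$ of $f$ has $p\mid\pi(1)$, and it is a simple factor. So $\delta(f)=\delta(\pi)$. The corresponding factor of $g$ divides $f\bar f$, so it is $\pi$ or $\bar\pi$ up to a unit. Hence $\delta(g)=\pm\delta(f)$.

This applies to $\beta_x,\beta_y$ by hypothesis, and to $\varphi_x,\varphi_y$ by \eqref{norm}. So there are signs $s_1,s_2$ with
$$\frac cb=\delta(\varphi_y)-\delta(\beta_y)=s_1\delta(\varphi_x)-s_2\delta(\beta_x)\quad\text{in }\Q/\Z_{(p)}.$$
By \eqref{deriv}, the right-hand side is $s_1a/b$ if $s_1=s_2$, and $s_1a^*/b$ otherwise. Multiplying by $b$ gives the congruences. In the two special cases we may take $s_2=1$ and $s_1=1$, respectively.
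\end{proof}

\begin{coro}\label{C:prime}
Let $p$ be prime and let $\frac ap\neq\frac cp$ be reduced fractions.
\begin{enumerate}
\item The pair satisfies $(\mathrm S_-)$ if and only if $c\equiv\pm a$ or $ac\equiv\pm1\pmod p$.
\item \emph{(Arithmetic conjecture.)} If $\beta_{a/p}\equiv_q\beta_{c/p}$, then $c\equiv a$ or $ac\equiv-1\pmod p$.
\end{enumerate}
\end{coro}

\begin{proof}
For equal denominators we have $x\ominus_Sy=\infty$. By Theorem \ref{A}, the identity $(\mathrm S_-)$ is then equivalent to $\Delta(\infty,x)=\Delta(\infty,y)$. Proposition \ref{P:local} gives (2) and the necessity in (1).

Conversely, $\Delta$ is symmetric and $\PGL_2(\Z)$-invariant. So $\Delta(\infty,x)$ is unchanged by $x\mapsto\pm x+j$ with $j\in\Z$, and by $x=g\infty\mapsto g^{-1}\infty$. The last operation replaces $a$ by $-a^*$ modulo $p$.
\end{proof}

\begin{remark}\label{R:jones}
By \cite[Proposition A.1]{MGO}, for $\frac rs>1$ the polynomial $\varphi_{-s/r}$ is, up to a monomial, the Jones polynomial of the two-bridge link $\frac rs$ evaluated at $-q^{-1}$. By \eqref{norm}, a pair with equal denominators therefore satisfies $(\mathrm S_-)$ exactly when the two Jones polynomials have the same modulus on the unit circle.

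The last assertion of Proposition \ref{P:local}, together with Schubert's classification \cite{Sch}, also shows that the Jones polynomial distinguishes two-bridge knots of prime determinant. This fails for determinant $49$, see \cite{LR}.
\end{remark}

\section{Pairs satisfying both identities}\label{S:both}

\subsection{The Farey tree}
Let $\mathcal T$ be the trivalent tree dual to the Farey triangulation. The triangles with a given vertex $w$ form a line $L_w$ in $\mathcal T$, which $T_w$ translates by one edge. Two lines $L_w$ and $L_{w'}$ are disjoint as soon as $d_F(w,w')\ge2$.

A non-integral $M_\e$ does not act on $\mathcal T$. However, $I_\e$ acts on the larger Bruhat--Tits tree $\mathcal X$ of $\PGL_2(\Q((q)))$, see \cite[Chapter II]{Ser}. Such trees were used for the Burau representation by Lee \cite{Lee}, among others.

\begin{lemma}\label{L:tree}
There is a $\Gamma$-equivariant isometric embedding $\mathcal T\subset\mathcal X$ under which $L_w$ has ends $w^\sharp$ and $w^\flat$. In particular, $I_\e L_w=L_{M_\e w}$ for all $w\in\Sigma_\e(x,y)$.
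\end{lemma}

\begin{proof}
Let $o$ be the vertex of the lattice $\Q[[q]]^2$. The element $T_qS_q=\sm1{-1}10$ fixes $o$ and cyclically permutes its neighbors in the directions $\infty,1,0$. The element $S_q$ exchanges $o$ with its neighbor in the direction $\infty$.

So the map sending the triangle $g\cdot(0,1,\infty)$ to $g_qo$ is well defined, simplicial and locally injective. It is therefore an isometric embedding. Since $T_q$ translates $L_\infty$, the ends of $L_\infty$ are the two fixed points of $T_q$.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{T:both}
If $d_F(x,y)\ge3$, then
$$\Sigma_+(x,y)\cap\Sigma_-(x,y)=\langle T_x,T_y\rangle\cdot\{x,y\}.$$
\end{theorem}

The idea is that any further element would produce a vertex of valence four in $\mathcal T$.

\begin{proof}
By Proposition \ref{P:fam}, the intersection is invariant under $\langle T_x,T_y\rangle$. It contains $x$ and $y$, which gives one inclusion.

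No element $w$ of the intersection is a Farey neighbor of $x$ or $y$. Otherwise $\bv w$ would form a basis of $\Z^2$ with $\bv x$ or $\bv y$, and both $M_+$ and $M_-$ would be integral by Corollary \ref{C:prim}. But their sum is the map
$$\bv v\longmapsto\frac{2\det(\bv v,\bv y)}{\det(\bv x,\bv y)}\,\bv y,$$
which is integral only if $d_F(x,y)\le2$.

Suppose that some orbit in the intersection avoids $x$ and $y$. For every $w$ in this orbit, $L_w$ is disjoint from $L_x$ and $L_y$. Let $W=(v_0,\dots,v_\ell)$ be the shortest path from $L_x$ to $L_y$. Choose $w$ in the orbit so that $L_w$ is as close to $W$ as possible.

The vertex of $L_x$ nearest to $L_w$ is $T_x^jv_0$ for some $j$. If $j\neq0$, then $T_x^{-j}L_w$ is strictly closer to $W$ than $L_w$ is. So this vertex is $v_0$. Likewise, the vertex of $L_y$ nearest to $L_w$ is $v_\ell$. Since $\mathcal T$ is trivalent, an end of $L_w$ must leave $W$ at a vertex $v_i$ with $0<i<\ell$.

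Both $I_+$ and $I_-$ exchange $L_x$ with $L_y$, so both reverse $W$. By Lemma \ref{L:tree}, each of the lines $L_{M_+w}$ and $L_{M_-w}$ has an end which leaves $W$ at $v_{\ell-i}$. Only one edge of $\mathcal T$ leaves $W$ at that vertex. The dual Farey edge cuts off a closed arc of $\mathbb{RP}^1$ which contains both $M_+w$ and $M_-w$. This arc contains neither $x$ nor $y$, because $L_x$ and $L_y$ lie in the other two branches at $v_{\ell-i}$.

On the other hand, write $\bv w=s\bv x+t\bv y$ with $st\ne0$. Then $M_\pm\bv w=s\bv y\mp t\bv x$. So $x$ and $y$ separate $M_+w$ from $M_-w$, a contradiction.
\end{proof}

\begin{coro}\label{C:cf}
Let $x=\frac ab$ and $y=\frac cd$ be distinct rationals, and $n=d_F(x,y)$. Both identities hold if and only if $n\le2$, or one of $\frac bd$ and $\frac db$ has the form \eqref{cf}.
\end{coro}

\begin{proof}
The pair is $\Gamma$-equivalent to some $(\infty,\frac kn)$. By \eqref{matrix}, it is regular of type $\e$ if and only if $k^2\equiv-\e\pmod n$. So for $n\le2$ it is regular of both types.

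For $n\ge3$, use the coordinates $(r,s)=(\det(\bv x,\bv v),\det(\bv v,\bv y))$. Then $T_x$ adds $\pm n$ to $s/r$, and $T_y$ adds $\pm n$ to $r/s$. The points $x$ and $y$ are given by $r=0$ and $s=0$. The other points of their orbits are thus those where $r/s$ or $s/r$ has the form \eqref{cf}. The point $\infty$ has $(r,s)=(-b,d)$, and the set of numbers \eqref{cf} is stable under negation. Theorem \ref{T:both} concludes.
\end{proof}

\begin{remark}
For a pair which is regular of one type, Corollary \ref{C:cf} decides the identity of the other type. This settles each identity separately for all pairs with $d_F\le6$, and for all pairs with $k^2\equiv\pm1\pmod n$.
\end{remark}

\begin{example}
The pair $(\frac27,\frac{13}{49})$ is neither inner nor outer regular. It has $n=7$ and $\frac db=7$, so it satisfies both identities, with sum $\frac{93}{350}$ and difference $\frac{89}{336}$.
\end{example}

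\section{Counting exceptional pairs}\label{S:count}

The \emph{level} of a pair, for a given sign $\e$, is the least integer $\nu\ge1$ such that $\nu M_\e$ is integral. It is $\Gamma$-invariant, and it equals $1$ exactly for regular pairs. In this section we drop $\e$ from $M_\e$, $I_\e$ and $\Sigma_\e$.

\subsection{A non-regular pair has a thin set $\Sigma$}
A \emph{Farey interval} is a closed arc bounded by two Farey neighbors. Cutting it $r$ times at mediants gives its $2^r$ \emph{descendants of depth $r$}.

\begin{lemma}\label{L:gaps}
For every $\nu\ge2$ there is an $r$ with the following property. For every pair of level $\nu$, every Farey interval has a descendant of depth $r$ whose interior is disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
By equivariance, consider the interval $[0,\infty]$. Suppose that each of its descendants of depth $r\geq2$ has an interior point $w_i\in\Sigma$. Let $\mathcal B\subset\mathcal T$ be the full binary tree of height $r$ rooted at the triangle $(0,1,\infty)$ and lying over $[0,\infty]$. One line $L_{w_i}$ lies beyond each leaf of $\mathcal B$, so $\mathcal B$ is contained in the convex hull of these lines.

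By Lemma \ref{L:tree}, $I$ maps this hull isometrically into $\mathcal T$. Choose $g\in\Gamma$ with $g_qI\mathcal B=\mathcal B$. The points $gMw_i$ then lie in the interiors of the $2^r$ descendants, one in each. The resulting permutation of the descendants comes from an automorphism of $\mathcal B$, so it respects their partition into two halves. It is also dihedral, because $gM$ is a homeomorphism of the circle. Hence it maps the first half monotonically onto one of the two halves.

Composing with an element of $\GL_2(\Z)$, we obtain $M'\in\GL_2(\Z)\,M$ which maps some point of each of the $2^{r-1}$ descendants of $[0,1]$ into that same descendant. These intervals have length at most $1/r$. So $M'$ moves three points close to $0$, $\frac12$ and $1$ by at most $1/r$. Thus $M'$ is as close to the identity of $\PGL_2(\R)$ as we like, once $r$ is large.

But matrices of determinant $\pm1$ with entries in $\nu^{-1}\Z$ form a discrete set. So $M'=\pm\mathrm{id}$ when $r$ is large in terms of $\nu$. This contradicts $\nu\ge2$.
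\end{proof}

\begin{lemma}\label{L:thin}
For every $\nu\ge2$ there are $C$ and $\eta\in(0,\frac12]$ with the following property. For every pair of level $\nu$, all $j\in\Z$ and all $V\ge1$, at most $CV^{2-\eta}$ elements of $\Sigma\cap[j,j+1]$ have denominator at most $V$.
\end{lemma}

\begin{proof}
We may take $j=0$. Consider the continued fraction cylinders $J=J(a_1,\dots,a_k)\subset[0,1]$. They are Farey intervals. Appending a digit $a$ gives a descendant of depth $a$, and multiplies the length by a factor comparable to $a^{-2}$. Call a cylinder \emph{live} if its interior meets $\Sigma$.

Put $m=r+1$. By Lemma \ref{L:gaps}, every cylinder $J$ of rank $k$ contains a cylinder of rank $k+m$ which is not live, and whose new digits are at most $m$. Summing over the live cylinders $J'\subset J$ of rank $k+m$, we get
$$\sum\frac{|J'|}{|J|}\le1-c,\qquad\sum\left(\frac{|J'|}{|J|}\right)^{3/4}\le C_1,$$
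where $c>0$ and $C_1$ depend only on $\nu$. By H\"older's inequality there is an $s=s(\nu)\in[\frac34,1)$ with $\sum(|J'|/|J|)^s\le1-c/2$. Consequently the sum of $|J|^s$ over all live cylinders is bounded in terms of $\nu$.

A fraction $[0;a_1,\dots,a_k,a]$ with $a\ge2$ is interior to $J=J(a_1,\dots,a_k)$, and its denominator is $\gg a|J|^{-1/2}$. So the sum of $b^{-2s}$ over the fractions of $\Sigma\cap[0,1]$, with $b$ the denominator, is bounded in terms of $\nu$. The lemma follows with $\eta=2-2s$.
\end{proof}

\begin{proposition}\label{P:ellipse}
Let $(x,y)$ have level $\nu\ge2$, and let $n=d_F(x,y)\le N$. Then
$$\#\{w\in\Sigma:\ d_F(w,x)^2+d_F(w,y)^2\le N^2\}\ll_\nu\frac{N^2}n\left(\frac nN\right)^\eta.$$
\end{proposition}

\begin{proof}
The quadratic form $Q(\bv v)=\det(\bv v,\bv x)^2+\det(\bv v,\bv y)^2$ has determinant $n^2$. Acting by $\Gamma$, we may assume that it is reduced, with successive minima $\lambda_1^2\le\lambda_2^2$. Then
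$$Q(s,t)\ge\tfrac12(\lambda_1^2s^2+\lambda_2^2t^2),\qquad\lambda_1\lambda_2\ge n.$$
Moreover $\lambda_2\le n$, because $Q(\bv x)=Q(\bv y)=n^2$.

So the points $w=\frac st$ to be counted satisfy $|s|\le U$ and $t\le V$, where $U=\sqrt2N/\lambda_1$ and $V=\sqrt2N/\lambda_2$. We have $U\ge V\ge N/n\ge1$ and $UV\le2N^2/n$. If $j\le|w|\le j+1$, then $t\le\min(V,U/j)$. By Lemma \ref{L:thin}, the count is
$$\ll_\nu V^{2-\eta}+\sum_{1\le j\le U}\min(V,U/j)^{2-\eta}\ll UV^{1-\eta}\ll\frac{N^2}n\left(\frac nN\right)^\eta.\qedhere$$
\end{proof}

\subsection{Almost all solutions are regular}
Let $\mathcal P(N)$ be the set of ordered pairs $(\frac ab,\frac cd)$ satisfying $(\mathrm S_\e)$, with $b\ne d$ and $b^2+d^2\le N^2$, taken up to simultaneous integer translation. We exclude $b=d$ because the pairs $(x,x+j)$ already give infinitely many solutions of $(\mathrm S_-)$. Put $\Lambda=\log N$ if $\e=+$, and $\Lambda=\log^2N$ if $\e=-$.

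\begin{theorem}\label{T:density}
We have $\#\mathcal P(N)\asymp N^2\Lambda$. Only $o(N^2\Lambda)$ of these pairs fail to be regular of type $\e$.
\end{theorem}

We sort the pairs by $h=\gcd(b,d)$. Large $h$ is handled by Proposition \ref{P:local}, and bounded $h$ by Proposition \ref{P:ellipse}.

\begin{proof}
Let $\rho(m)$ be the number of solutions of $t^2\equiv-\e\pmod m$. We use the standard bounds $\sum_{m\le Y}\rho(m)\ll Y$ for $\e=+$, and $\sum_{m\le Y}\rho(m)\ll Y\log2Y$ for $\e=-$. By partial summation,
\begin{equation}\label{rho}
\sum_{m\le N}\frac{\rho(m)}m\ll\Lambda,\qquad\sum_{m\le N}\frac{\rho(m)}m\left(\frac mN\right)^\eta\ll_\eta\frac\Lambda{\log N}.
\end{equation}
Also $\rho(pm)\le2\rho(m)$ for every odd prime $p$.

\smallskip
\noindent\emph{Step 1: there are $\gg N^2\Lambda$ regular pairs.}
Let $M_0=\sm0{-1}10$ if $\e=+$, and $M_0=\sm100{-1}$ if $\e=-$. Take primitive vectors $\bv u,\bv w$ with positive entries. Moving $w$ to $\infty$ by $\Gamma$ turns $(u,M_0u)$ into a regular pair with $b=d_F(u,w)$ and $d=d_F(M_0u,w)$. Each pair arises boundedly often, because the centralizer of $M_0$ in $\Gamma$ is finite.

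The quantity $b^2+d^2$ equals $|\bv u|^2|\bv w|^2$ for $\e=+$, and $2(u_1^2w_2^2+u_2^2w_1^2)$ for $\e=-$. So for each $\bv w$ with $|\bv w|\le\sqrt N$, the number of admissible $\bv u$ is $\gg N^2/|\bv w|^2$, respectively $\gg N^2/(w_1w_2)$. Only $O(1)$ of them give $bd=0$ or $b=d$. Summing over $\bv w$ proves the claim.

\smallskip
\noindent\emph{Step 2: large $h$.}
Take a pair in $\mathcal P(N)$ and put $D=ad-bc$. By Corollary \ref{C:prim}, the vector
$$(k,n)=\frac1D\,(ab+\e cd,\ b^2+\e d^2)$$
is primitive. It represents $z=M\infty$, and $n\ne0$. We have $an-bk=\e d$, and $a$ is prime to $h$, so $h\mid n$. Write $(b,d,D,n)=h\,(b',d',D',n')$. Then
$$D'n'=b'^2+\e d'^2.$$
For fixed $h$ and a fixed triple $(b',d',D')$, the possible pairs are given by
\begin{equation}\label{progr}
a=a_0+jb',\qquad c=c_0+jd',\qquad k=k_0+jn',
\end{equation}
where $j$ is taken modulo $h$.

We count the triples. Put $Y=N/h$ and $m=\min(|D'|,|n'|)\le Y$. The values $b',d',m$ leave at most four choices for $D'$. Since $d'$ is prime to $m$, given $d'$ and $m$ the integer $b'$ lies in $\rho(m)$ classes modulo $m$. So it takes at most $2\rho(m)Y/m$ values. By \eqref{rho} there are $O(Y^2\Lambda)$ triples, and hence $O(N^2\Lambda/h)$ pairs with the given $h$.

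We now gain a factor $p$ whenever an odd prime $p$ divides $h$ exactly once. Call a triple \emph{special} if $p\mid b'd'$ or $p\mid\gcd(D',n')$. Restrict the previous count to $p\mid d'$, symmetrically to $p\mid b'$, and to $p\mid m$. This shows that there are $O(Y^2\Lambda/p)$ special triples.

For a non-special triple, $p$ divides $b$ exactly once. An element of $\SL_2(\Z)$ sending $(k,n)$ to $(1,0)$ sends $(c,d)$ to some $(u,\pm b)$, and then $c\equiv uk\pmod b$. By Theorem \ref{A} we have $\Delta(\infty,x)=\Delta(z,y)=\Delta(\infty,\pm\frac ub)$. Proposition \ref{P:local} gives $u\equiv\pm a^{\pm1}\pmod p$. Therefore
$$ac\equiv\pm k\quad\text{or}\quad c\equiv\pm ak\pmod p.$$
By \eqref{progr}, these are four congruences of degree at most $2$ in $j$. None of them holds coefficient by coefficient. The first two have leading coefficient $b'd'\not\equiv0$. For the last two, this would force $p\mid n'$ and $(c_0,d')\equiv\pm k_0(a_0,b')$, and hence $p\mid D'$. So at most $8h/p$ values of $j$ occur.

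Let $P(h)$ be the largest prime factor of $h$. Put $\omega(h)=1/(hP(h))$ if $P(h)$ divides $h$ exactly once, and $\omega(h)=1/h$ otherwise. We have shown that $O(\omega(h)N^2\Lambda)$ pairs have a given $h$. By Mertens' estimate,
$$\sum_h\omega(h)\le1+2\sum_p\frac1{p^2}\prod_{\ell\le p}\left(1-\frac1\ell\right)^{-1}<\infty,$$
where $p$ and $\ell$ run over primes. Hence $\#\mathcal P(N)\ll N^2\Lambda$. Moreover, the pairs with $h>H$ number at most $\kappa(H)N^2\Lambda$, where $\kappa(H)\to0$ as $H\to\infty$.

\smallskip
\noindent\emph{Step 3: bounded $h$.}
Consider the non-regular pairs with $h\le H$. By Corollary \ref{C:prim}, their level satisfies $2\le\nu\le H$.

By Proposition \ref{P:fam}(1) we may exchange the roles of $(x,y)$ and $(\infty,z)$, and then move $x$ to $\infty$. This defines an involution of $\mathcal P(N)$ which preserves $b$, $d$ and $\nu$, and exchanges $|D|$ with $|n|$. At the cost of a factor $2$, assume $|n|\le|D|$. Since $|nD|\le N^2$, we then have $|n|\le N$.

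The upper right entry of $M$ is $\pm(k^2+\e)/n$, and $hM$ is integral. So $n'\mid k^2+\e$. Given $h$ and $|n'|$, there are thus at most $h\rho(|n'|)$ possibilities for $z$ modulo $\Z$.

Fix $z$. By Proposition \ref{P:fam}(1), it determines $\pm M$, and the pair $(\infty,z)$ has level $\nu$. Then $y=Mx$, where $x\in\Sigma(\infty,z)$ and
$$d_F(x,\infty)^2+d_F(x,z)^2=b^2+d^2\le N^2.$$
Let $\eta$ be the least of the exponents of Lemma \ref{L:thin} for $2\le\nu\le H$. By Proposition \ref{P:ellipse} and \eqref{rho}, the number of such pairs is
$$\ll_H\sum_{m\le N}\rho(m)\,\frac{N^2}m\left(\frac mN\right)^\eta\ll_H\frac{N^2\Lambda}{\log N}.$$

In total there are at most $\kappa(H)N^2\Lambda+O_H(N^2\Lambda/\log N)$ non-regular pairs. Let $N\to\infty$, and then $H\to\infty$.
\end{proof}

\begin{question}
Is the number of exceptional pairs in $\mathcal P(N)$ bounded by $N^{2-\eta}$ for some absolute constant $\eta>0$? Proposition \ref{P:ellipse} gives such a bound inside each $\Gamma$-orbit of pairs, with constants depending on the orbit.
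\end{question}

\end{document}
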